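\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\emph{#1}}

\begin{document}

\title[Lin--Ni's conjecture in higher order]{Lin--Ni's conjecture for Paneitz--Branson and polyharmonic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\Delta^2u-\beta\Delta u+\alpha u=u^{\frac{N+4}{N-4}}$ under Neumann boundary conditions, for small $\alpha>0$. For $\beta>0$ we settle the counterpart of Lin--Ni's conjecture in every smooth bounded domain: the constant is the only solution if and only if $N=5$ and the mean curvature is nonnegative. For $\beta\le0$ the picture changes. In domains of positive mean curvature the conjecture holds exactly for $N\le7$ if $\beta=0$, and in every dimension if $\beta<0$ is nonresonant. In all the cases where we disprove it, there are infinitely many solutions. We assume no energy bound and no symmetry, and we prove the corresponding results in every order.
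\end{abstract}

\maketitle

\section{Introduction}

The critical Sobolev embedding fails to be compact because its extremal functions can concentrate at a point. Whether this concentration occurs along positive solutions of a given critical equation depends on the lower order terms, the dimension and the geometry. A classical test case is
\begin{equation}\label{second}
-\Delta u+\alpha u=u^{\frac{N+2}{N-2}},\quad u>0\ \text{ in }\Om,\qquad \partial_\nu u=0\ \text{ on }\partial\Om .
\end{equation}
Here and below, $\Om\subset\R^N$ is a smooth bounded connected open set and $\nu$ is its outer normal. We denote by $H$ the sum of the principal curvatures of $\partial\Om$, so that $H>0$ for a ball. With a subcritical power, Lin, Ni and Takagi \cite{LNT} showed that all solutions are constant when $\alpha$ is small. This led to the following question \cite{LN}.

\medbreak
\noindent\textsc{Lin--Ni's conjecture:} \emph{There is $\alpha_0>0$ such that every solution of \eqref{second} with $0<\alpha<\alpha_0$ is constant.}
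\medbreak

The radial case \cite{AY,BKP} revealed the role of the dimension. Without symmetry, we recall the following results.

\begin{thma}
\begin{enumerate}[(a)]
\item The conjecture holds if $N=3$ and $\Om$ is convex \cite{Zhu,WX}.
\item If $H>0$, and $N=3$ or $N\ge7$, it holds among solutions whose energy is below a given bound \cite{DRW}.
\item It fails in every domain if $N\in\{4,5,6\}$ \cite{RW,WXY}.
\end{enumerate}
\end{thma}

In rotationally symmetric domains, Wang, Wei and Yan \cite{WWY1,WWY2} built solutions with many peaks along a circle. Their examples show that the energy bound in (b) cannot be removed for $N\geq7$, even in a ball.

This paper concerns equations of higher order, beginning with the Paneitz--Branson type problem
\begin{equation}\label{PB}
\begin{cases}
\Delta^2u-\beta\Delta u+\alpha u=u^{\frac{N+4}{N-4}},\quad u>0&\text{in }\Om,\\
\partial_\nu u=\partial_\nu\Delta u=0&\text{on }\partial\Om .
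\end{cases}
\end{equation}
For $\beta=1$, Bonheure, Cheikh Ali and Nascimento \cite{BCN} proved that least energy solutions are constant for small $\alpha$ and nonconstant for large $\alpha$. They left for later work the counterpart of Lin--Ni's conjecture, its critical dimensions, and the case $\beta<0$. Our main result addresses these three questions.

\begin{theorem}\label{T1}
Let $N\ge5$, and assume that $-\beta$ is not a positive Neumann eigenvalue of $-\Delta$ in $\Om$. There is $\alpha_0>0$ such that the following holds for $0<\alpha<\alpha_0$.
\begin{enumerate}[(a)]
\item Problem \eqref{PB} has infinitely many solutions if $H<0$ at some point, or if $\beta>0$ and $N\ge6$, or if $\beta=0$ and $N\ge8$.
\item The constant is the only solution if $N=5$ and $H\ge0$. The same is true if $H>0$ and either $\beta<0$, or $\beta=0$ and $N\le7$.
\end{enumerate}
In particular, for the equation of \cite{BCN}, Lin--Ni's conjecture holds if and only if $N=5$ and $H\ge0$.
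\end{theorem}

Thus, in contrast with \eqref{second}, the conjecture can be true in all dimensions with no restriction on the energy. In fact Theorem \ref{T1} is the case $m=2$ of a general alternative. Let $m\ge2$, $N>2m$ and $P(\lambda)=\lambda^m+b_1\lambda^{m-1}+\dots+b_{m-1}\lambda$, with $b_j\in\R$. We always assume that $P$ does not vanish at the positive Neumann eigenvalues of $-\Delta$. Consider classical solutions of
\begin{equation}\label{poly}
\begin{cases}
P(-\Delta)u+\alpha u=u^{\frac{N+2m}{N-2m}},\quad u>0&\text{in }\Om,\\
\partial_\nu\Delta^ju=0,\quad 0\le j\le m-1,&\text{on }\partial\Om .
\end{cases}
\end{equation}
Put $b_0=1$ and $b_m=\alpha$, and let $\ell$ be the first index $j\ge1$ with $b_j\ne0$.

\begin{theorem}\label{T2}
Assume that $H<0$ at some point, or that $b_\ell>0$ and $N\ge2m+2\ell$. Then \eqref{poly} has infinitely many solutions for every sufficiently small $\alpha>0$.
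\end{theorem}

\begin{theorem}\label{T3}
Assume that one of the following holds:
\begin{enumerate}[(a)]
\item $N=2m+1$ and $H\ge0$;
\item $H>0$, and either $b_\ell<0$ or $N<2m+2\ell$.
\end{enumerate}
Then, for every sufficiently small $\alpha>0$, the only solution of \eqref{poly} is the constant one.
\end{theorem}

For $(-\Delta)^m+\alpha$ in a domain with $H>0$, the conjecture therefore holds exactly when $2m<N<4m$. These are the critical dimensions proposed by Pucci and Serrin \cite{PS} for the Dirichlet problem, see also \cite{Ro}. Apart from resonant $P$, we leave one case undecided: $\min H=0$ and $N\ge2m+2$, with $b_\ell<0$ or $N<2m+2\ell$. It does not occur for \eqref{PB} with $\beta>0$.

Compactness without an energy bound is usually proved through Schoen's analysis of isolated simple blow-up points, as in \cite{LZ,Dr} and, in integral form, \cite{LX}. See \cite{HRW,Ro} for higher order results with bounded energy. Our proof of Theorem \ref{T3} looks only at the highest peak. By convexity, the remainder in the linearization at this peak is nonnegative. Hence all the other peaks, whatever their number and scales, act on it as a nonnegative constant, and this is incompatible with the dilation invariance of the limit equation.

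For Theorem \ref{T2} we use a min-max over sums of $k$ bubbles, in the spirit of Bahri and Coron \cite{BC}, for the dual functional (compare \cite{AS}). As in \cite{WWY1,WWY2}, the bubbles lie on curves. This keeps the min-max level slightly above the energy of $k$ bubbles, where a Palais--Smale sequence must have a nonzero weak limit. The linking uses the classical ``planetary'' cycles of configuration spaces \cite{Co}, with a parity count at powers of two that is familiar from equipartition problems \cite{KHA,BZ}.

Section \ref{S2} collects known facts on bubbles. In Section \ref{S3} we expand the Green function, and in Section \ref{S4} we estimate its action on one bubble. Section \ref{S5} contains a sharp local inequality, which we use in Section \ref{S6} to prove Theorem \ref{T2}. Theorem \ref{T3} is proved in Section \ref{S7}, which does not depend on Sections \ref{S5} and \ref{S6}.

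\section{Preliminaries}\label{S2}

We write
\[
n=N-2m,\qquad p=\frac{N+2m}{N-2m},\qquad q=\frac{p+1}{p},\qquad\text{so that}\quad \frac1q-\frac12=\frac mN .
\]
The parameter $\alpha$ is always small. The constants $C,c>0$ do not depend on it, except where $\alpha$ is declared fixed. We denote by $\bar u$ the mean of $u$ over $\Om$ and by $\langle\cdot,\cdot\rangle$ the $L^2$ pairing. An integral operator and its kernel carry the same name, and we pass to subsequences freely.

For $2j<N$, let $\gamma_j|x|^{2j-N}$ be the fundamental solution of $(-\Delta)^j$, and set $\gamma=\gamma_m$. Let $U=c_{N,m}(1+|x|^2)^{-n/2}$ be normalized by $(-\Delta)^mU=U^p$. We put
\[
U_{\e,\xi}=\e^{-n/2}U\Big(\frac{\cdot-\xi}{\e}\Big),\quad \mu=\int_{\R^N}U^{p+1},\quad Z_0=\partial_\e U_{\e,0}|_{\e=1},\quad Z_j=\partial_{\xi_j}U_{1,\xi}|_{\xi=0}.
\]
For $0\le j<m$, the function $V_j=(-\Delta)^jU=\gamma_{m-j}|x|^{-n-2j}*U^p$ is radial and decreasing. It equals $(1+r^2)^{-n/2-j}$ times a polynomial in $(1+r^2)^{-1}$. Hence, for some $c_j>0$,
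\begin{equation}\label{Vj}
V_j\le \frac{C}{(1+r)^{n+2j}},\qquad |V_j'|\le \frac{Cr}{(1+r)^{n+2j+2}},\qquad -V_j'=\frac{c_j+O(r^{-2})}{r^{n+2j+1}}\ \text{ as }r\to\infty .
\end{equation}

The letter $D$ stands for $\R^N$ or $\R^N_+=\{x_N>0\}$. In the first case we set $K_D(x,y)=\gamma|x-y|^{-n}$ and $I_D=\{0,\dots,N\}$. In the second case we set
\[
K_D(x,y)=\gamma|x-y|^{-n}+\gamma|x-(y',-y_N)|^{-n},\qquad I_D=\{0,\dots,N-1\}.
\]
A \emph{bubble of $D$} is a function $U_{\e,\xi}$, with $\xi\in\partial D$ if $D=\R^N_+$. Let $\mu_D=\int_DU^{p+1}$. For $j\in I_D$ we have $|Z_j|\le CU$. Differentiation in the parameters gives
\begin{equation}\label{Z}
Z_j=pK_D(U^{p-1}Z_j),\qquad \int_DU^pZ_j=0,\qquad \int_DU^{p-1}Z_0=\frac n{2p}\int_DU^p>0 .
\end{equation}
We use three known results.
\begin{enumerate}[(F1)]
\item A nonzero nonnegative solution $w\in L^{p+1}_{loc}(\overline D)$ of $w=K_Dw^p$ is a bubble of $D$ \cite{CLO,Li}.
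\item If $v\in L^1(D,U^pdx)$ and $v=pK_D(U^{p-1}v)$, then $v\in\operatorname{span}\{Z_j:j\in I_D\}$. Indeed, after stereographic projection the operator is diagonal on spherical harmonics, with strictly decreasing eigenvalues, see \cite{CFW}.
\item The sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb} is stable \cite{Ca}: for $f\in L^q(D)$,
\[
\F_D(f):=\mu_D^{-2m/N}\|f\|_q^2-\langle f,K_Df\rangle\ \ge\ c\inf_h\|f-h\|_q^2,
\]
where $h$ runs over the multiples of the $p$-th powers of the bubbles of $D$.
\end{enumerate}
The half-space versions follow by even reflection. For (F3), note that the distance from $U_{1,z}^p$ to its mirror image, and its distance to $U^p_{1,(z',0)}$, are both comparable to $\min\{1,|z_N|\}$.

\section{The Green function}\label{S3}

Let $A$ be the Neumann realization of $-\Delta$. Let $G$ be the kernel of $(P(A)+\alpha)^{-1}$ and put $G^0=G-1/(\alpha|\Om|)$, so that $G^0$ annihilates constants. With $d(x)=\operatorname{dist}(x,\partial\Om)$, we set
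\[
\rho(x,y)=\big(|x-y|^2+4d(x)d(y)\big)^{1/2}.
\]
This function is uniformly Lipschitz in $x$, and
\[
\max\{|x-y|,\,d(x)+d(y)\}\le\rho\le|x-y|+d(x)+d(y).
\]
Fix a small $d_0>0$. If $d(y)\le d_0$, let $\hat y$ be the nearest boundary point and $y^*=2\hat y-y$. The height of $x$ above the tangent plane at $\hat y$ is $d(x)+O(|x-\hat y|^2)$. Therefore
\begin{equation}\label{image}
|x-y^*|^2=\rho^2\big(1+O(d(y))\big).
\end{equation}
Let $h_t$ be the kernel of $e^{-tA}$ and $g_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. Put $g_t^\sharp(x,y)=g_t(x-y)+g_t(x-y^*)$, where the last term is omitted if $d(y)>d_0$. The next estimate is the classical method of images \cite{MS}.

\begin{lemma}\label{Lheat}
For $0<t\le1$, we have $|h_t-g_t^\sharp|\le Ct^{(1-N)/2}e^{-c\rho^2/t}$.
\end{lemma}

\begin{proof}
Write $\mathcal E_t(x)=t^{-N/2}e^{-c|x|^2/t}$, where $c$ may decrease from line to line. We have $0\le h_t(x,y)\le C\mathcal E_t(x-y)$, see \cite{Da}. For $y\in\Om$, Duhamel's formula reads
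\[
(h_t-g_t^\sharp)(x,y)=-\int_0^t\!\!\int_{\partial\Om}h_{t-s}(x,z)\,\partial_{\nu(z)}g_s^\sharp(z,y)\,dS_z\,ds .
\]
We claim that $|\partial_\nu g_s^\sharp(z,y)|\le C\mathcal E_s(z-y)$. This is clear if $d(y)>d_0$. Otherwise,
\[
-2s\,\partial_\nu g_s^\sharp=2(z-\hat y)\cdot\nu(z)\,g_s(z-y)+(z-y^*)\cdot\nu(z)\,\big(g_s(z-y^*)-g_s(z-y)\big).
\]
Here $|z-y^*|$ and $|z-y|$ are comparable, their squares differ by $O(|z-y|^3)$, and $(z-\hat y)\cdot\nu(z)=O(|z-y|^2)$. The claim follows.

For $z\in\partial\Om$ we have $\rho\le2(|x-z|+|z-y|)$. Moreover $\int_{\partial\Om}\mathcal E_s(z-y)\,dS_z\le Cs^{-1/2}$, and one of $s$, $t-s$ is at least $t/2$. So the inner integral is at most $Ct^{-N/2}e^{-c\rho^2/t}(s^{-1/2}+(t-s)^{-1/2})$. We integrate in $s$, and treat $y\in\partial\Om$ by continuity.
\end{proof}

Define
\[
\Theta(r)=\gamma_{m+\ell}\,r^{2\ell-n}\ \text{ if }n>2\ell,\qquad \Theta(r)=\gamma'\log\frac{2\operatorname{diam}\Om}{r}\ \text{ if }n=2\ell,\qquad\Theta=0\ \text{ if }n<2\ell,
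\]
where $\gamma'\log(1/r)$, with $\gamma'>0$, is the fundamental solution of $(-\Delta)^{N/2}$. In all cases $\Theta(r)\le Cr^{3/2-n}$. For $0\le j<m$, let $G_j$ be the kernel of $P_j(A)G^0$, where $P_j(\lambda)=\sum_{i=0}^{m-1-j}b_i\lambda^{m-1-j-i}$.

\begin{lemma}\label{Lgreen}
Uniformly in $\alpha$, with $r=|x-y|$,
\begin{equation}\label{G}
G(x,y)=\frac1{\alpha|\Om|}+\frac{\gamma}{r^n}+\frac{\gamma}{\rho^n}-b_\ell\Theta(r)+O\big(\rho^{3/4-n}+r^{1/2}\Theta(r)\big).
\end{equation}
If $y\in\partial\Om$, then also $G_j(x,y)=2\gamma_{j+1}r^{2j+2-N}\big(1+O(r^{3/4})\big)$.
\end{lemma}

\begin{proof}
On the positive spectrum of $A$,
\[
(P(\lambda)+\alpha)^{-1}=\lambda^{-m}-b_\ell\lambda^{-m-\ell}+\sum_{m+\ell<j\le N}a_j\lambda^{-j}+O(\lambda^{-N}),
\]
with bounded coefficients $a_j$. Also $\lambda^{-j}=\frac1{(j-1)!}\int_0^1t^{j-1}e^{-t\lambda}dt+O(\lambda^{-N})$. A function of $A$ which is $O((1+\lambda)^{-N})$ has a bounded kernel, by the Sobolev embedding. Hence
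\[
G^0=\int_0^1\Big(\frac{t^{m-1}}{(m-1)!}-\frac{b_\ell\, t^{m+\ell-1}}{(m+\ell-1)!}+O(t^{m+\ell})\Big)h_t\,dt+O(1).
\]
Up to a bounded term, $\frac1{(j-1)!}\int_0^1t^{j-1}g_t\,dt$ is the fundamental solution of $(-\Delta)^j$. It is bounded if $2j>N$. Now \eqref{G} follows from Lemma \ref{Lheat} and \eqref{image}. The same argument applies to $G_j$, since its symbol is $\lambda^{-j-1}+O(\lambda^{-j-2})$ and $y^*=y$ on the boundary.
\end{proof}

In particular, by Young's inequality, uniformly as $\alpha\to0$,
\begin{equation}\label{G2}
G=\frac1{\alpha|\Om|}+\frac{\gamma}{r^n}+\frac{\gamma}{\rho^n}+O(r^{3/4-n})=(1+o(1))\Big(\frac1{\alpha|\Om|}+\frac{\gamma}{r^n}+\frac{\gamma}{\rho^n}\Big).
\end{equation}
So $G$ is positive and comparable to $\alpha^{-1}+r^{-n}$. Solutions of \eqref{poly} satisfy $u=Gu^p$. Conversely, a nonzero nonnegative solution $u\in L^{p+1}(\Om)$ of this equation is bounded, by the regularity theory for critical integral inequalities \cite{Li}. It is then a smooth positive solution of \eqref{poly}.

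\section{Asymptotic estimates}\label{S4}

Consider parameters $\sigma=(\e,\xi)$ with $\e\to0$. They are of \emph{interior type} if $\xi\in\Om$ and $d(\xi)/\e\to\infty$, and of \emph{boundary type} if $\xi\in\partial\Om$. In the second case we choose the axes so that, near $\xi$, the set $\Om-\xi$ is given by
\[
x_N>\tfrac12\textstyle\sum_{i<N}\kappa_ix_i^2+O(|x'|^3),\qquad H(\xi)=\sum_i\kappa_i .
\]
Then $\Om_\sigma=(\Om-\xi)/\e$ converges to $D=\R^N$ or $D=\R^N_+$, respectively. On $\Om_\sigma$ we set
\[
K_\sigma(x,y)=\e^nG(\xi+\e x,\xi+\e y),\qquad \tau=\frac{\e^n}{\alpha|\Om|},\qquad\psi_\sigma=K_\sigma U^p-U .
\]
By \eqref{G2},
\begin{equation}\label{K}
|K_\sigma-\tau|\le C|x-y|^{-n},\qquad K_\sigma-\tau\to K_D\ \text{ locally uniformly off the diagonal.}
\end{equation}
The dual functional of our problem is
\[
J(f)=\frac1q\int_\Om|f|^q-\frac12\langle f,Gf\rangle,\qquad f\in L^q(\Om).
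\]
We put $L=\log(1/\e)$ if $n=1$, and $L=1$ if $n\ge2$. Part (c) below is the analogue, in every order, of the expansion of the Rayleigh quotient in \cite{BCN}.

\begin{lemma}\label{Lbdry}
Let $\sigma$ be of boundary type, and write $\psi_\sigma=\tau\int_{\Om_\sigma}U^p+\psi^\partial_\sigma$. There are constants $c_*,c_{**}>0$, depending only on $N$ and $m$, with the following properties.
\begin{enumerate}[(a)]
\item If $n=1$, then $\psi^\partial_\sigma=c_{**}H(\xi)\e L+O(\e\log(2+|x|))$, uniformly in $\alpha$.
\item If $n\ge2$, then $|\psi^\partial_\sigma|\le C\e$. If $\xi\to\xi_0$, then along a subsequence, and uniformly in $\alpha$, $\psi^\partial_\sigma/\e$ converges pointwise in $D$ to a function $\psi_1$ with $p\int_DU^{p-1}Z_0\psi_1=c_*H(\xi_0)$.
\item For fixed $\alpha$, uniformly in $\xi$,
\[
\int_\Om U_\sigma^{p+1}=\frac\mu2+O(\e),\qquad J(U_\sigma^p)=\frac{m\mu}{2N}-c_*H(\xi)\e L+o(\e L).
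\]
This remains true if a fixed constant is added to $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step one: A representation formula.} We test $U_\sigma$ against $(P(A)+\alpha)G^0f=f-\bar f$ and integrate by parts. This gives
\[
G^0U_\sigma^p-U_\sigma=-\overline{U_\sigma}-G^0\sum_{i=1}^mb_i(-\Delta)^{m-i}U_\sigma-\sum_{j=0}^{m-1}\int_{\partial\Om}G_j(\cdot,z)\,\partial_\nu(-\Delta)^jU_\sigma\,dS_z .
\]
After rescaling and multiplication by $\e^{n/2}$, the left side is $\psi^\partial_\sigma$. By \eqref{Vj}, the first sum is $O(\e^{n/2}(\e+|y-\xi|)^{2-N})$. So the first two terms on the right contribute $O(\e)$ if $n=1$, and $O(\e^2\log(1/\e))$ if $n\ge2$. By Lemma \ref{Lgreen}, the last term contributes
\begin{equation}\label{layer}
\sum_j2\gamma_{j+1}\int_{\partial\Om_\sigma}\frac{1+O\big((\e|x-z|)^{3/4}\big)}{|x-z|^{N-2j-2}}\,|V_j'(|z|)|\,\frac{z\cdot\nu}{|z|}\,dS_z .
\end{equation}
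On $\partial\Om_\sigma$ we have $|z|\le C/\e$ and $z\cdot\nu=\frac\e2\sum\kappa_iz_i^2+O(\e^2|z|^3)$. The $j$-th integrand is therefore bounded by $C\e|x-z|^{2j+2-N}(1+|z|)^{-n-2j}$.

\step{Step two: The case $n=1$.} The region $|z|\le2|x|+1$ contributes $O(\e\log(2+|x|))$. Outside it, we replace $|x-z|$ by $|z|$, $|V_j'|$ by $c_j|z|^{-2j-2}$, and the boundary by its tangent plane, at the cost of $O(\e)$. The integrand becomes a positive multiple of $\e|z|^{-N-1}\sum\kappa_iz_i^2$. Integration over $2|x|+1\le|z|\le C/\e$ proves (a).

\step{Step three: The case $n\ge2$.} Now the bound on the integrand is integrable, uniformly in $x$. So \eqref{layer} is $O(\e)$, and after division by $\e$ it converges to
\[
\psi_1(x)=\sum_j\gamma_{j+1}\int_{\R^{N-1}}|x-z|^{2j+2-N}\,|V_j'(|z|)|\,\frac{\sum\kappa_iz_i^2}{|z|}\,dz .
\]
By rotational symmetry, $\int_DU^p\psi_1=c'H(\xi_0)$ with $c'>0$.

\step{Step four: The energy.} Comparing $\Om_\sigma$ with $D$, we find $\int_{\Om_\sigma}U^{p+1}=\mu/2-c''H(\xi)\e+o(\e)$ with $c''>0$. Moreover
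\[
J(U_\sigma^p)=\frac mN\int_{\Om_\sigma}U^{p+1}-\frac12\int_{\Om_\sigma}U^p\psi_\sigma .
\]
For fixed $\alpha$ we have $\tau=o(\e L)$, so (c) follows from the previous steps. Adding a constant to $G$ only changes $\tau$ by a fixed factor.

Finally, let $n\ge2$ and fix $\alpha$ and $\xi=\xi_0$. Then
\[
\partial_\e J(U_\sigma^p)=-\frac p\e\int_{\Om_\sigma}U^{p-1}Z_0\psi_\sigma\to-p\int_DU^{p-1}Z_0\psi_1 .
\]
Integrating in $\e$ and comparing with (c), we obtain the identity in (b).
\end{proof}

The hypotheses of Theorem \ref{T3} enter its proof only through the next lemma.

\begin{lemma}\label{Lsign}
Assume the hypotheses of Theorem \ref{T3}. Let $\alpha\to0$, and let $\sigma$ be of interior or boundary type. Along a subsequence there are numbers $\delta>0$ such that
\[
|\psi_\sigma|\le C\delta\log(2+|x|),\qquad \psi_\sigma/\delta\to\hat\psi\ \text{ pointwise in }D,\qquad\int_DU^{p-1}Z_0\hat\psi>0,
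\]
and $\int_{\Om_\sigma}U^pZ_j=O(\delta)$ for $j\in I_D$.
\end{lemma}

\begin{proof}
For the boundary type, take $\delta=\tau+H(\xi)\e L$. Then $\e=o(\delta)$ if $n=1$, and $\e\le C\delta$ if $n\ge2$. The first three assertions follow from Lemma \ref{Lbdry} and \eqref{Z}. The last one holds because $\Om_\sigma$ and $D$ differ only inside $\{|x_N|\le C\e|x|^2\}$.

For the interior type, write $d=d(\xi)$ and set
\[
\delta_1=\tau+\gamma(\e/2d)^n,\qquad\delta_2=\e^n\Theta(\e),\qquad\delta=\delta_1+\delta_2 .
\]
By \eqref{Z}, $\int_{\Om_\sigma}U^pZ_j=O((\e/d)^N)$. We compare $K_\sigma U^p$ with $U=\gamma|x|^{-n}*U^p$. By \eqref{K}, the points $|y|\ge d/2\e$ contribute $O((\e/d)^N)+o(\tau)=o(\delta_1)$, uniformly in $x$. At the other points $\rho\ge d/2$, and $\rho=2d(1+o(1))$ for fixed rescaled points $x,y$. Also $d^{3/4-n}=o(\alpha^{-1}+d^{-n})$. Thus \eqref{G} gives $|\psi_\sigma|\le C\delta$ and, pointwise,
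\[
\psi_\sigma=\delta_1\int_{\R^N}U^p-b_\ell\,\delta_2\,\psi_2+o(\delta).
\]
If $n<2\ell$, which includes the case $n=1$, then $\delta_2=0$ and we are done. Otherwise $b_\ell<0$. For $n=2\ell$, the function $\psi_2$ is a positive constant. For $n>2\ell$, we have $\psi_2=|x|^{2\ell-n}*U^p$. The quantity $\iint|x-y|^{2\ell-n}U^p_{\lambda,0}(x)U^p_{\lambda,0}(y)$ is a positive multiple of $\lambda^{2\ell}$, and its derivative at $\lambda=1$ is $2p\int U^{p-1}Z_0\psi_2$. So this integral is positive.
\end{proof}

\section{A local Hardy--Littlewood--Sobolev inequality}\label{S5}

In this section and the next one, $\alpha$ is fixed, so that $G$ is comparable to $|x-y|^{-n}$. We treat the two cases of Theorem \ref{T2} together.
\begin{itemize}
\item[(I)] If $b_\ell>0$ and $n\ge2\ell$, let $M=\Om$ and $D=\R^N$. Let $M_0$ be a compact subset of $\Om$.
\item[(B)] If $H<0$ somewhere, let $M=\partial\Om$ and $D=\R^N_+$. Let $M_0$ be a compact subset of $\{H<0\}$.
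\end{itemize}
We put
\[
E=\frac mN\mu_D,\qquad\F(f)=\mu_D^{-2m/N}\|f\|_q^2-\langle f,Gf\rangle .
\]

\begin{lemma}\label{Lloc}
For every $\Lambda>0$ there is $r>0$ such that $\F(f)\ge\Lambda\|f\|_1^2$ whenever $y\in M_0$ and $f\in L^q(\Om)$ is nonnegative and supported in $B_r(y)$.
\end{lemma}

\begin{proof}
In case (I), \eqref{G} gives $G\le K_D-\Lambda$ on $B_r(y)\times B_r(y)$ for small $r$, and we apply (F3).

In case (B), we replace $G$ by $G+\Lambda$ and argue by contradiction. Thus there are $f_i\ge0$, supported in $B_{r_i}(y_i)$ with $r_i\to0$, such that $\|f_i\|_q^q=\mu_D$ and $\F(f_i)<0$. We drop the index on $f$.

\step{Step one: Straightening the boundary.} For $\xi\in\partial\Om$, let $\Phi$ be a normal chart on the half-ball $B_{r_0}^+$. This means that $\Phi(0)=\xi$, $D\Phi(0)$ is an isometry, and $d(\Phi(x))=x_N$. For $f$ supported in the chart, set $\tilde f=(f\circ\Phi)|\det D\Phi|^{1/q}$. This preserves the $L^q$ norm. By \eqref{G2},
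\begin{equation}\label{R}
\F(f)=\F_D(\tilde f)-\langle\tilde f,R\tilde f\rangle,\qquad|R(x,y)|\le C(|x|+|y|)^{3/4}|x-y|^{-n},
\end{equation}
with a symmetric kernel $R$. In particular $R$ has norm $O(r_0^{3/4})$ from $L^q$ to $L^{p+1}$.

\step{Step two: The closest bubble.} With the chart centered at $y_i$, \eqref{R} gives $\F_D(\tilde f)\to0$. By (F3), there is $\sigma=(\e,\xi)$ of boundary type, with $\xi-y_i\to0$, such that $\|f-U_\sigma^p\|_q\to0$. From now on we use the chart centered at $\xi$. Again by (F3), there is $h=a\,U^p_{\lambda,z}$ with $z\in\partial D$ and
\[
c\|\tilde f-h\|_q^2\le\F_D(\tilde f)\to0 .
\]
Necessarily $a\to1$, $\lambda/\e\to1$ and $z=o(\e)$. Let $g$ be the restriction of $a\,U^p_{\lambda,\Phi(z)}$ to the chart. There we have $|\tilde g-h|\le C(\e+|x|)h$, and so $\|\tilde g-h\|_q=O(\e)$.

\step{Step three: Conclusion.} The functional $\F_D$ vanishes at $h$ together with its derivative, and this derivative is H\"older continuous with exponent $q-1$. Hence $\F_D(\tilde g)=O(\e^q)=o(\e)$. By Lemma \ref{Lbdry}(c),
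\[
\F(g)=-2a^2c_*H(\xi)\e L+o(\e L)\ge c\,\e L .
\]
Thus $-\langle\tilde g,R\tilde g\rangle\ge c\,\e L$, by \eqref{R}. Next, $|R\tilde g|\le C(\e+|x|)^{3/4}U_{\e,0}$. So $\|R\tilde g\|_{p+1}^2$ is $O(\e)$ if $n=1$ and $O(\e^{3/2})$ if $n\ge2$. In both cases it is $o(\e L)$. With $\phi=\tilde f-\tilde g$, we obtain
\[
\F(f)\ge c\|\phi\|_q^2-C\e^2+c\,\e L-2\|\phi\|_q\|R\tilde g\|_{p+1}-Cr_0^{3/4}\|\phi\|_q^2 .
\]
The first constant $c$ depends only on $N$ and $m$. If $r_0$ was chosen small, the right side is positive for large $i$. This is a contradiction.
\end{proof}

\section{Infinitely many solutions}\label{S6}

We begin with the energy quantization of Struwe \cite{St}, in our setting.

\begin{lemma}\label{LPS}
Let $f_i\ge0$ satisfy $J(f_i)\to c$ and $J'(f_i)\to0$. There is a nonnegative solution $u\in L^{p+1}(\Om)$ of $u=Gu^p$ such that $c-\frac mN\int_\Om u^{p+1}$ is an integer multiple of $\frac{m\mu}{2N}$.
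\end{lemma}

\begin{proof}
Since $J(f)-\frac12J'(f)f=\frac mN\|f\|_q^q$, the sequence is bounded and $\frac mN\|f_i\|_q^q\to c$. The functions $v_i=Gf_i\ge0$ are bounded in $H^m(\Om)$, and $v_i^p-f_i\to0$ in $L^q$. So $v_i-Gv_i^p\to0$ in $L^{p+1}$, and the weak limit $u$ solves $u=Gu^p$.

Extend $v_i$ to a bounded sequence in $H^m(\R^N)$ with support in a fixed ball. By the profile decomposition \cite{Ge}, $v_i$ is the sum of its weak limit, of asymptotically orthogonal concentrating profiles, and of a remainder that is arbitrarily small in $L^{p+1}$. Each profile $w$ is the weak limit of the corresponding rescalings of $v_i$. We discard the profiles whose rescaled domains have empty limit. The others may be taken of interior or boundary type, with limit domain $D_w$. Then
\[
\lim\int_\Om v_i^{p+1}=\int_\Om u^{p+1}+\sum_w\int_{D_w}w^{p+1}.
\]
For $\phi\in C_c(D_w)$, \eqref{K} gives $K_\sigma\phi\to K_{D_w}\phi$ in $L^{p+1}$, with domination by $CU$. Passing to the limit in the rescaled equation, we find $w=K_{D_w}w^p$ and $w\ge0$ in $D_w$. By (F1), each term of the sum equals $0$, $\mu/2$ or $\mu$.
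\end{proof}

We now construct test functions. Let $N'=\dim M$. We fix a continuous map $\pi:M\to\R^{N'-1}$ whose fibers are each covered by a bounded number of curves of bounded length. In case (I) we take $\pi(x)=x'$. In case (B) we take a smooth triangulation of $M$ and a map which is affine of rank $N'-1$ on each top-dimensional simplex. Generic values at the vertices give such a map. In both cases we can choose $M_0$ with a chart $\chi:M_0\to\overline{B_2}\subset\R^{N'}$ in which $\pi$ is, up to an affine change of its values, the projection on the first $N'-1$ coordinates. In case (B), we extend $\chi$ into $\Om$ by the nearest point projection.

Let $X\subset M$ be a set of $k$ points. For $x\in X$, let $d_x$ be half the distance from $x$ to $X\setminus\{x\}$. In case (I), we replace $d_x$ by $\min\{d_x,d(x)\}$. For a small $\theta>0$, we set
\[
\e(X)=\min\Big\{\frac1{k\log^2k},\ \theta\min_{x\in X}d_x\Big\}.
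\]
For weights $t\in[0,2]^X$ and $0<\e\le\e(X)$, we define
\[
\varphi_0(X,t,\e)=\sum_{x\in X}t_x\,g_x,\qquad g_x=U_{\e,x}^p\,\one_{\Om\cap B_{d_x}(x)} .
\]
The $g_x$ have disjoint supports, and $\varphi_0$ is continuous with values in $L^q(\Om)$.

\begin{lemma}\label{Ltest}
There are $\theta$ and $C$, independent of $k$, such that the following holds for large $k$, when $\pi$ is constant on $X$. We have
\[
J(\varphi_0)\le kE+Ck\e\log(1/\e)\le kE+C/\log k .
\]
Moreover, $J(\varphi_0)<kE$ if $\e=\e(X)$ or if some $t_x\in\{0,2\}$.
\end{lemma}

\begin{proof}
Put $a_x=(\e/d_x)^n\le\theta^n$. We have $\int g_x^q\le\mu_D+C\e$ and $\int g_x\ge c\,\e^{n/2}$. We claim that
\[
\langle g_x,Gg_x\rangle\ge\mu_D-C\theta^{2m}a_x-C\e\log(1/\e).
\]
Indeed, truncation at radius $d_x$ costs $O((\e/d_x)^N)$. In case (B) we then use Lemma \ref{Lbdry}(c). In case (I) we use the bound
\[
G(y,z)\ge\gamma|y-z|^{-n}+\tfrac\gamma2\rho^{-n}-C|y-z|^{3/2-n},
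\]
which follows from \eqref{G}, and whose last term costs $O(\e^{3/2})$.

In case (I), if $d_x=d(x)$, the term $\rho^{-n}$ adds $c\,a_x$ to the lower bound, and we put $x^\flat=x$. In every other situation, let $x^\flat$ be a nearest neighbour of $x$ in $X$. Then $\langle g_x,Gg_{x^\flat}\rangle\ge c\,a_x$. All the other cross terms are nonnegative, and $\mu_D(t^q/q-t^2/2)\le E-c(t-1)^2$ on $[0,2]$. Hence
\[
J(\varphi_0)\le kE-c\sum(t_x-1)^2-c\sum t_xt_{x^\flat}a_x+C\theta^{2m}\sum a_x+Ck\e\log(1/\e).
\]
Now $t_xt_{x^\flat}\ge\frac14-(t_x-1)^2-(t_{x^\flat}-1)^2$. Also, the map $x\mapsto x^\flat$ has multiplicity bounded in terms of $N$. So for small $\theta$, with a new constant $c$,
\[
J(\varphi_0)\le kE-c\sum(t_x-1)^2-c\sum a_x+Ck\e\log(1/\e).
\]
This settles everything except the case $\e=\e(X)$. There, either some $a_x$ equals $\theta^n$, or $\e=1/(k\log^2k)$. Since $X$ lies in one fiber of $\pi$, at least half of its points have $d_x\le C/k$. So in the second case $\sum a_x\ge ck(\log k)^{-2n}$. In both cases $J(\varphi_0)<kE$ for large $k$.
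\end{proof}

Fix a large $k=2^s$. Attach a unit vector $e_w\in\mathbb S^{N'-1}$ to each of the $k-1$ words $w\in\{\pm1\}^j$ with $0\le j<s$. To each word $w$ of length $s$, associate the point $y_w\in M_0$ given by
\[
\chi(y_w)=\sum_{j=0}^{s-1}4^{-j}\,w_{j+1}\,e_{(w_1,\dots,w_j)} .
\]
These $k$ points are distinct, and their mutual distances exceed some $3r_1>0$ independent of $(e_w)$. The automorphism group of the binary tree has order $2^{k-1}$. It acts on the families $(e_w)$, an exchange of the two branches at $w$ reversing $e_w$. This action is free and permutes the points $y_w$. The quotient $\mathcal P$ is a closed manifold of dimension $(k-1)(N'-1)$. We denote its elements by the corresponding sets $Y=\{y_w\}$.

For any set $X$ of $k$ points, put
\[
\Pi(X)=\Big(\pi(x)-\frac1k\sum_{z\in X}\pi(z)\Big)_{x\in X}.
\]
This is a section of a vector bundle of rank $(k-1)(N'-1)$ over the configuration space. On $\mathcal P$, it is an invertible linear function of the horizontal components of the $e_w$, because the Haar functions form a basis. The $2^{k-1}$ families of vertical vectors form one orbit. Therefore
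\begin{equation}\label{onezero}
\Pi \text{ has exactly one zero $Y_0$ on $\mathcal P$, and this zero is nondegenerate.}
\end{equation}

Given $r<r_1$, $Y\in\mathcal P$ and $f\ge0$, we set
\[
\zeta=\min\Big\{1,\ \frac2r\operatorname{dist}\Big(\cdot,\bigcup_{y\in Y}B_{r/2}(y)\Big)\Big\}^{2n},\qquad f_y=(1-\zeta)f\,\one_{B_r(y)},
\]
\[
\mathfrak m(f,Y)=\int_{\{\zeta>0\}}f^q,\qquad\Xi(f,Y)=\Big(\int f_y^q-\mu_D,\ \int(\chi-\chi(y))f_y^q\Big)_{y\in Y}.
\]
Both $\mathfrak m$ and $\Xi$ are continuous in $(f,Y)$.

\begin{lemma}\label{Lbarrier}
There are $r,\eta,\delta>0$ with the following property. If $\Xi(f,Y)=0$ and $\mathfrak m(f,Y)\le\eta$, then $J(f)\ge kE$. If moreover $\mathfrak m(f,Y)=\eta$, then $J(f)\ge kE+\delta$.
\end{lemma}

\begin{proof}
\emph{Step one: A lower bound.} We have $f=\sum f_y+\zeta f$ and $\int f^q\ge\sum\int f_y^q+T$, where $T=\int\zeta f^q$. For $y\neq z$ we have $\langle f_y,Gf_z\rangle\le Cr_1^{-n}\|f_y\|_1\|f_z\|_1$. Since $\int f_y^q=\mu_D$, it follows that
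\[
J(f)\ge kE+\frac12\sum\F(f_y)-Ckr_1^{-n}\sum\|f_y\|_1^2+\frac Tq-\langle\zeta f,Gf\rangle .
\]
By Lemma \ref{Lloc}, we can fix $r$ so that $\frac14\F(f_y)\ge(Ckr_1^{-n}+2k)\|f_y\|_1^2$.

The function $\sqrt\zeta$ is the $n$-th power of a Lipschitz function, so $\sqrt{\zeta(x)}\le C(\sqrt{\zeta(z)}+|x-z|^n)$. Therefore
\[
\langle\zeta f,Gf\rangle\le C\|\sqrt\zeta f\|_q^2+C\|\sqrt\zeta f\|_1\|f\|_1\le k\sum\|f_y\|_1^2+C\|\sqrt\zeta f\|_q^2 .
\]
By H\"older's inequality, $\|\sqrt\zeta f\|_q^2\le\eta^{2m/N}T$. Since $q<2$, we can fix $\eta$ so that
\begin{equation}\label{lower}
J(f)\ge kE+\frac14\sum\F(f_y)+\sum\|f_y\|_1^2+\frac T2\ \ge\ kE .
\end{equation}

\step{Step two: Concentration.} If no $\delta$ exists, there is a sequence $(f,Y)$ with $\Xi=0$, $\mathfrak m=\eta$ and $J(f)\to kE$. We may assume that $Y$ converges. By \eqref{lower}, $T$, $\F(f_y)$ and $\|f_y\|_1$ tend to zero. We argue as in \cite{Lions}. Let $\lambda$ be the weak limit of the measures $f_y^q\,dx$. Split the ball into finitely many cells with $\lambda$-null boundaries. The interaction between different cells tends to zero, because $\|f_y\|_1\to0$. Applying Lemma \ref{Lloc} in each cell, we find
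\[
\mu_D\le\mu_D^{-2m/N}\sum\lambda(\text{cell})^{2/q}.
\]
Since $2/q>1$ and $\lambda$ has mass $\mu_D$, it is a Dirac mass at a point $z$. In case (B) this point lies on $\partial\Om$, for otherwise \eqref{G2} and (F3) would give $\mu_D\le\mu^{-2m/N}\mu_D^{2/q}<\mu_D$. Now $\Xi=0$ forces $z=\lim y$. Hence
\[
\mathfrak m\le CT+C\sum_y\int_{\{\zeta>0\}}f_y^q\to0,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step one: The min-max level.} For small $\e_0>0$, let $\mathcal N$ be the compact set of triples $(X,t,\e)$ with $t\in[0,2]^X$ and $\e_0\le\e\le\e(X)$. Let $\mathcal D=\mathcal N\cap\{\Pi(X)=0\}$. Let $\mathcal D_0\subset\mathcal D$ be the part where $\e=\e_0$. Let $\mathcal D_1\subset\mathcal D$ be the part where $\e=\e(X)$ or some $t_x\in\{0,2\}$. We define
\[
c_k=\inf_\varphi\max_{\mathcal D}J\circ\varphi,
\]
where $\varphi:\mathcal D\to L^q(\Om)$ is continuous and equals $\varphi_0$ on $\mathcal D_0\cup\mathcal D_1$. Since $J(|f|)\le J(f)$, we may restrict to $\varphi\ge0$. By Lemma \ref{Ltest}, $c_k\le kE+C/\log k$, and $J\circ\varphi_0<kE+\delta$ on $\mathcal D_0\cup\mathcal D_1$ if $\e_0$ is small.

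\step{Step two: There holds $c_k\ge kE+\delta$.} Assume that $\varphi\ge0$ is admissible and $J\circ\varphi<kE+\delta$ on $\mathcal D$. By Dugundji's theorem, we extend $\varphi$ to a nonnegative continuous map on $\mathcal N$ which equals $\varphi_0$ on $\{\e=\e_0\}$. Consider
\[
\mathcal W=\big\{(X,t,\e,Y):\ 0<t_x<2,\ \ \e_0\le\e<\e(X),\ \ Y\in\mathcal P,\ \ \mathfrak m(\varphi(X,t,\e),Y)<\eta\big\}.
\]
This is a manifold with boundary $\{\e=\e_0\}$, of dimension $k(N'+1)+1+(k-1)(N'-1)$. The map
\[
\mathcal S=\big(\Pi(X),\ \Xi(\varphi(X,t,\e),Y)\big)
\]
is a continuous section of a vector bundle over $\mathcal W$, of rank $\dim\mathcal W-1$.

Its zero set is compact. Indeed, a limit of zeros lies in $\mathcal D\times\mathcal P$ and satisfies $\Xi=0$ and $\mathfrak m\le\eta$. By Lemma \ref{Lbarrier} it has $\mathfrak m<\eta$ and $J\ge kE$, so by Lemma \ref{Ltest} it does not lie over $\mathcal D_1$. Approximate $\mathcal S$ by a smooth transverse section. Its zeros form a compact one-manifold, which has an even number of endpoints. So the mod $2$ degree of $\mathcal S$ on $\partial\mathcal W$ is zero.

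On the other hand, $\varphi=\varphi_0$ on $\partial\mathcal W$, and we can compute this degree as $\e_0\to0$. At a zero, each ball $B_r(y)$ carries mass at least $\mu_D$, so it lies within $o(1)$ of a point of $X$. There are $k$ well separated balls and $k$ points, so each ball has exactly one such point $x$. Then $\Xi=0$ gives $x-y\to0$ and $t_x\to1$. By \eqref{onezero}, all the zeros converge to $(X,t,Y)=(Y_0,1,Y_0)$. Near this point, $\mathfrak m\to0$ and $\mathcal S$ converges uniformly to
\[
\Big(\Pi(X),\ \big(\mu_D(t_x^q-1),\ \mu_Dt_x^q(\chi(x)-\chi(y))\big)_{y\in Y}\Big).
\]
By \eqref{onezero}, this section has a nondegenerate zero there. So the degree is one when $\e_0$ is small, independently of $\varphi$. This contradiction proves the claim.

\step{Step three: Conclusion.} The general minimax principle \cite[Theorem 2.8]{Wi} gives a Palais--Smale sequence at level $c_k$ whose distance to the nonnegative functions tends to zero. It is bounded, and $J'$ is uniformly continuous on bounded sets, so we may take it nonnegative. Lemma \ref{LPS} provides a solution $u_k\geq0$ of $u=Gu^p$ with
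\[
\frac mN\int_\Om u_k^{p+1}\equiv c_k-kE\pmod{\tfrac{m\mu}{2N}},\qquad 0<c_k-kE\le\frac C{\log k}.
\]
As $k=2^s\to\infty$, these residues take infinitely many nonzero values. Hence there are infinitely many distinct positive solutions.
\end{proof}

\section{Rigidity for small $\alpha$}\label{S7}

We consider a sequence $\alpha\to0$ and nonconstant solutions $u$ of \eqref{poly}, and we omit the index. For $\sigma$ of either type, put $\omega=U+\tau$ on $\Om_\sigma$. By \eqref{G2}, $K_\sigma(0,y)$ is comparable to $\omega(y)$ for $|y|\ge1$. Since $\rho$ is Lipschitz, \eqref{G2} also gives
\begin{equation}\label{far}
K_\sigma(x,y)=\big(1+O(r/R)+o(1)\big)K_\sigma(0,y)\qquad\text{for }|x|\le r,\ \ |y|\ge R\ge2r .
\end{equation}

\begin{lemma}\label{Lblow}
Along a subsequence there is $\sigma=(\e,\xi)$, of interior or boundary type, with the following properties. The functions $w=\e^{n/2}u(\xi+\e\,\cdot)$ are uniformly bounded, $w-U\to0$ uniformly on bounded subsets of $\Om_\sigma$, and
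\begin{equation}\label{orth}
\int_{\Om_\sigma}U^{p-1}Z_j\,w=0\quad(j\in I_D),\qquad\e^{n/2}\le C\alpha^{p/(p-1)} .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step one: The solutions blow up.} Integrating the equation gives $\int u^p=\alpha\int u$. By Jensen's inequality, $\bar u^{p-1}\le\alpha$, and so $\int u^p\le|\Om|\alpha^{p/(p-1)}$. If $\max u$ stayed bounded, then $u=\bar u+G^0u^p$ would tend to zero uniformly. But
\[
\|u-\bar u\|_2=\|G^0(u^p-\bar u^p)\|_2\le C(\max u)^{p-1}\|u-\bar u\|_2,
\]
so $u$ would be constant. Hence $\max u\to\infty$.

\step{Step two: The highest peak is a bubble.} Let $x_0$ be a maximum point, and define $\e$ by $u(x_0)=\e^{-n/2}U(0)$. Take $\xi=x_0$ if $d(x_0)/\e\to\infty$, and $\xi=\hat x_0$ if this ratio is bounded. Then $0<w\le U(0)$, $w=K_\sigma w^p$, and $\tau\int w^p=\e^{n/2}\bar u\to0$.

Let $f$ be the weak-$*$ limit of $w^p\one_{\Om_\sigma}$ in $L^\infty$. We split the integral $K_\sigma w^p$ at $|y|=R$. We use \eqref{K} inside and \eqref{far} outside, and then let $R\to\infty$. This shows that $w$ converges, uniformly on bounded sets, to $w_\infty=b+K_Df$ for a constant $b\ge0$. Thus $f=w_\infty^p$. If $b>0$, then $K_Df$ would be infinite, so $b=0$. By (F1), $w_\infty$ is a bubble of $D$. Its maximum is $U(0)$ and is attained on the $x_N$-axis, at the origin in the interior case. Hence $w_\infty=U$. In particular $\int u^p\ge c\,\e^{n/2}$, which gives the inequality in \eqref{orth}.

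\step{Step three: Adjusting the parameters.} We maximize $\int_\Om U_{\lambda,z}^p\,u$ over $\lambda\in[\e/2,2\e]$ and $|z-\xi|\le\e$, with $z\in\partial\Om$ for the boundary type. After rescaling, this function converges uniformly to $\int_DU_{\lambda,z}^pU$. By H\"older's inequality, the limit has a strict maximum at $(1,0)$. So the maximum point is $(\e(1+o(1)),\xi+o(\e))$. We take it as the new $\sigma$. The vanishing of the derivatives there gives the equalities in \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If the theorem fails, there is a sequence as above. Take $\sigma$ from Lemma \ref{Lblow}, and $\delta,\hat\psi$ from Lemma \ref{Lsign}. All integrals are over subsets of $\Om_\sigma$ unless otherwise stated. Set
\[
v=w-U,\qquad f=w^p-U^p=pU^{p-1}v+Q,\qquad t=\delta+\int\omega|f|>0 .
\]
Then $v=\psi_\sigma+K_\sigma f$. The key fact is that $Q\ge0$, by the convexity of the power.

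\step{Step one: The linear term has small tails.} By \eqref{orth}, $\e^n\le C\alpha^2$ and $\e^{2m}\le C\alpha^p$. Hence $\tau\to0$. Since $U^{p-1}\le C(1+|x|)^{-4m}$, we also have
\[
\tau\int U^{p-1}\log(2+|x|)\le C\alpha^{-1}\e^{\min\{n,2m\}}\log^2(1/\e)\to0 .
\]
For $R\ge1$, direct integration gives
\[
\int_{|x|>R}\frac{U^p(x)}{|x-y|^n}\,dx\le CR^{-2m}U(y),\qquad\int_{|x|>R}\Big(U^p(x)+\frac{U^{p-1}(x)}{|x-y|^n}\Big)dx\le CR^{-2m}.
\]
Together with \eqref{K}, these bounds yield
\[
\int_{|x|>R}\omega(x)\,U^{p-1}(x)\,K_\sigma(x,y)\,dx\le\big(CR^{-2m}+o(1)\big)\,\omega(y)\qquad\text{for all }y\in\Om_\sigma .
\]
Also $\int_{B_R}K_\sigma(x,y)\,dx\le C_R\,\omega(y)$. Using $|v|\le|\psi_\sigma|+K_\sigma|f|$, we conclude that
\begin{equation}\label{tail}
\int_{|x|>R}\omega\,U^{p-1}|v|\le\big(CR^{-1}+o(1)\big)t,\qquad\int_{B_R}|v|\le C_Rt .
\end{equation}

\step{Step two: The nonlinear term escapes to infinity.} On $B_R$, $v\to0$ uniformly and $Q\le C_Rv^2$. So $\int_{B_R}Q=o(t)$ for every $R$. By \eqref{tail}, $\int\omega Q\le Ct$. Along a subsequence, therefore, the limits
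\[
a=\lim\frac\delta t\ge0,\qquad b=\lim\frac1t\int_{|y|>R}K_\sigma(0,y)\,Q(y)\,dy\ge0
\]
exist, and $b$ does not depend on $R\ge1$. Since $Q\ge0$, the equality $b=0$ implies $\int\omega Q=o(t)$.

\step{Step three: The limit equation.} By \eqref{far} and \eqref{tail}, for $|x|\le r$ and $R\ge2r\ge2$,
\[
\frac vt=\frac{\psi_\sigma}t+K_\sigma\Big(\frac{f\one_{B_R}}t\Big)+b+O\Big(\frac rR\Big)+o(1).
\]
The functions $f\one_{B_R}/t$ are bounded in $L^1$. By \eqref{K}, $K_\sigma(\cdot,y)\one_{\Om_\sigma}-K_D(\cdot,y)\one_D\to0$ in $L^1(B_r)$, uniformly for $|y|\le R$. Moreover $y\mapsto K_D(\cdot,y)$ is continuous with values in $L^1(B_r)$. So the second term is precompact in $L^1(B_r)$. As $R$ is arbitrary, a subsequence of $v\one_{\Om_\sigma}/t$ converges in $L^1_{loc}$ to a function $\hat v$ on $D$. By \eqref{tail}, $\hat v\in L^1(D,U^pdx)$. By Step two, $f/t\to pU^{p-1}\hat v$ in $L^1_{loc}$. Letting $R\to\infty$, we obtain
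\[
\hat v-pK_D(U^{p-1}\hat v)=a\hat\psi+b\qquad\text{in }D .
\]

\step{Step four: Conclusion.} We multiply by $U^{p-1}Z_0$ and integrate over $D$. Fubini's theorem applies because $K_DU^p=U$. By \eqref{Z}, the left side vanishes, so
\[
0=a\int_DU^{p-1}Z_0\hat\psi+b\int_DU^{p-1}Z_0 .
\]
Both integrals are positive, hence $a=b=0$. By (F2), $\hat v$ is a combination of the $Z_j$ with $j\in I_D$. By \eqref{orth} and Lemma \ref{Lsign},
\[
\int U^{p-1}Z_jv=-\int U^pZ_j=O(\delta)=o(t).
\]
Thanks to \eqref{tail} we can pass to the limit, and we find $\int_DU^{p-1}Z_j\hat v=0$ for all $j\in I_D$. So $\hat v=0$. Using \eqref{tail} once more, we arrive at
\[
t\le\delta+\int\omega Q+p\int\omega\,U^{p-1}|v|=o(t),
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $m=2$ and $P(\lambda)=\lambda^2+\beta\lambda$. If $\beta\ne0$, then $\ell=1$ and $b_\ell=\beta$. If $\beta=0$, then $\ell=2$ and $b_\ell=\alpha>0$. Theorems \ref{T2} and \ref{T3} give (a) and (b), respectively.
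\end{proof}

\end{document}
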